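\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical norm blow-up via ancient solutions]
{A short proof of critical norm blow-up
for a supercritical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura and Takahashi proved that, for $p>(n+2)/(n-2)$, a solution of
$u_t=\Delta u+|u|^{p-1}u$ in a $C^{2+\alpha}$ domain cannot blow up in
finite time while its $L^{n(p-1)/2}$ norm stays bounded.
We give a short proof of this theorem and of its localized version.
A rescaling reduces the problem to bounded ancient solutions in $\R^n$,
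the Giga--Kohn energy reduces it further to self-similar profiles,
and the profiles are excluded by a monotone integral over spheres.
No $\varepsilon$-regularity, backward uniqueness or unique continuation
theorem is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns finite time blow-up for the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
	&u_t=\Delta u+|u|^{p-1}u &&\mbox{ in }\Omega\times(0,T),\\
	&u=0 &&\mbox{ on }\partial\Omega\times(0,T),\\
	&u(\cdot,0)=u_0 &&\mbox{ in }\Omega,
\end{aligned}
\right.
\end{equation}
where $p>1$ and $\Omega\subset\R^n$ is a domain, possibly $\R^n$ itself.
The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$
preserves both the equation and the Lebesgue norm with exponent
\[
	q_c:=\frac{n(p-1)}{2}.
\]
When $q_c>1$, the problem is locally well-posed in $L^{q_c}(\Omega)$
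\cite{BC96,We80}, but the local theory does not decide whether this norm
can remain bounded up to a finite blow-up time.
The question appears in \cite[Open problem 7]{BC96} and
\cite[OP 2.1, Section 55]{QS}.

Mizoguchi and Souplet \cite{MS19} showed that the critical norm diverges
if the blow-up is of type I, that is, if
$(T-t)^{1/(p-1)}\|u(\cdot,t)\|_{L^\infty}$ is bounded near $T$.
At the Sobolev exponent $p_S:=(n+2)/(n-2)$, some type II solutions
have bounded critical norm, see \cite{dPMW19,Sc12} and the appendix of
\cite{MS19}; this happens only in low dimensions when $\Omega=\R^n$ \cite{MTZ}.
For $p>p_S$, Miura and Takahashi \cite{MT} proved the unboundedness of
the critical norm with no condition on the type of blow-up.
In the case $\Omega=\R^n$, they later obtained the divergence of the norm
along all sequences of times \cite{MT2},
and Barker, Miura and Takahashi \cite{BMT} obtained rates.

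\subsection{Main theorem}
Our purpose is to give a short proof of the main result of \cite{MT}.
The solution may change sign, and the domain may be nonconvex and unbounded.

\begin{theorem}[Miura and Takahashi]\label{th:main}
Assume that $n\geq3$, $p>p_S$, $0<\alpha<1$ and that $\Omega\subset\R^n$ is a
$C^{2+\alpha}$ domain. Let $u$ be the classical $L^{q_c}$-solution of
\eqref{eq:main} with $u_0\in L^{q_c}(\Omega)$, and suppose that its
maximal existence time $T$ is finite. Then
\[
	\limsup_{t\to T}\|u(\cdot,t)\|_{L^{q_c}(\Omega)}=\infty.
\]
\end{theorem}

The proof has three parts.
(i) We rescale by the size of $u$, and not by the time remaining until $T$.
The limit is a nontrivial \emph{bounded} ancient solution in the whole space
or a half-space, and an odd reflection removes the boundary.
(ii) We show that the self-similar profile equation has no nontrivial
weak solution in $H^1_\loc(\R^n)\cap L^{q_c}(\R^n)$.
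The required decay of a profile comes from a second use of (i).
The profile then vanishes because a certain integral over the sphere
$|y|=r$ is monotone in $r$ and tends to $0$ at both ends.
(iii) In similarity variables, the ancient solution approaches such
a profile along a sequence of times tending to $-\infty$.
Its Giga--Kohn energy therefore vanishes at both ends of the time axis,
which forces the solution to be $0$.

\begin{remark}[Solutions and domains]\label{rem:def}
We use only two properties of the classical $L^{q_c}$-solution.
First, it belongs to
$C^{2,1}(\Omega\times(0,T))\cap C(\overline\Omega\times(0,T))$
and satisfies the equation and the boundary condition pointwise.
Second, $T<\infty$ implies $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\to T$.
See \cite[Definition 15.1, Proposition 16.1]{QS}.

When $\partial\Omega$ is not compact, the $C^{2+\alpha}$ regularity is
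understood to be uniform: the size and the norms of the boundary charts
are controlled independently of the point.
This is the convention of \cite{QS}. It is also the sense in which the
hypothesis is used in \cite{MT}, through the global heat kernel bounds
in Section 2 there and through the uniformity of the constants
at spatial infinity in the last step of the proof.
We need only the following consequence.
There is $\delta>0$ such that each $b\in\partial\Omega$,
with inner unit normal $\nu$, satisfies
\begin{equation}\label{eq:ball}
	B_\delta(b+\delta\nu)\subset\Omega,\qquad
	B_\delta(b-\delta\nu)\cap\Omega=\emptyset.
\end{equation}
The localized statement, Theorem \ref{th:local}, requires no uniformity.
\end{remark}

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{MT} rescales around the blow-up point and time,
following Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS03},
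and the limit is not known a priori to be regular.
It needs a gradient estimate in a Lorentz space,
a quasi-monotonicity formula near a curved boundary,
$\varepsilon$-regularity, partial regularity of the limit,
backward uniqueness and unique continuation.
The proofs for $\R^n$ in \cite{MT2,BMT} also rest on $\varepsilon$-regularity,
combined with defect measures and with quantitative Carleman inequalities,
respectively. None of these tools is used below.
We do not recover the stronger conclusions of \cite{MT2,BMT}.

Our two intermediate Liouville theorems are essentially known, and
what we contribute is the reduction to them and their direct proofs.
Proposition \ref{pro:profile} is \cite[Corollary 2]{MS19} for bounded profiles
and is a corollary of the main theorem of \cite{MT} for classical ones.
Theorem \ref{th:ancient} can be deduced by scaling from
the main quantitative estimate of \cite{BMT}.
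\end{remark}

\begin{remark}[Origin of the ideas]
Rescaling by the size of the solution is a classical device for
\eqref{eq:main}, see Giga \cite{Gi86}. The choice of points in
Section \ref{sec:rescale} is a standard variant of the doubling argument of
Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS07}.
The weighted energy, and its use for classifying ancient solutions
by their limits at both ends, are due to Giga and Kohn \cite{GK85,GK87};
see \cite{PQ21,WWW} for the supercritical range.
That the energy yields a self-similar limit is also central in \cite{MT}.
For the Navier--Stokes equations, bounded ancient solutions were studied in
\cite{KNSS}, and a Liouville theorem in $L^3$ was proved by zooming out in \cite{AB19}.
Lemma \ref{lem:linear} adapts the method of Kato \cite{Ka59} for excluding
positive eigenvalues of Schr\"odinger operators.
Uniqueness at infinity for operators with the drift $-\frac12y\cdot\nabla$
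was established, in more general geometric settings, by
Wang \cite{Wa14} and Bernstein \cite{Be20}.
\end{remark}

\begin{remark}[The exponent $p_S$]
The assumption $p>p_S$ enters in an essential way through $q_c>p+1$,
which gives the strong convergence in the proof of Theorem \ref{th:ancient}.
That theorem is false for $p=p_S$, since the Aubin--Talenti function is
a bounded steady state in $L^{q_c}(\R^n)$.
\end{remark}

\subsection{Organization of this paper}
Section \ref{sec:rescale} constructs the ancient solution.
Section \ref{sec:profile} excludes self-similar profiles, and
Section \ref{sec:ancient} excludes ancient solutions.
Theorem \ref{th:main} and its localized version follow in Section \ref{sec:proof}.

\subsection{Notation}
The open ball with center $x$ and radius $r$ is $B_r(x)$, and $S$ is
the unit sphere of $\R^n$.
From now on $n\geq3$, $p>p_S$ and $\beta:=1/(p-1)$. Thus
\[
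	2\beta q_c=n,\qquad q_c>p+1,\qquad n-2>4\beta.
\]
A \emph{bounded ancient solution} is a bounded function
$v\in C^{2,1}(\R^n\times(-\infty,0))$ satisfying
\begin{equation}\label{eq:heat}
	v_t=\Delta v+|v|^{p-1}v.
\end{equation}
By \emph{interior estimates} we mean the following consequence of the
parabolic $L^r$ and Schauder estimates \cite[Section 48]{QS},
applied to $v$ and then to $\partial_{x_i}v$.
There is $\gamma=\gamma(p)\in(0,1)$ such that, if $v$ solves \eqref{eq:heat}
and $|v|\leq L$ in $B_{2R}(x)\times(t-4R^2,t]$, then $v$ and $\nabla v$
are bounded in $C^{2+\gamma,1+\gamma/2}(B_R(x)\times(t-R^2,t])$
in terms of $n$, $p$, $L$ and $R$.

\section{Rescaling}\label{sec:rescale}
In this section we extract a bounded ancient solution from
a sequence of points along which a solution diverges.
The points may approach the boundary or escape to infinity.

\begin{proposition}\label{pro:rescale}
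Let $T<\infty$ and let
$u\in C^{2,1}(\Omega\times(0,T))\cap C(\overline\Omega\times(0,T))$
solve \eqref{eq:heat} with $u=0$ on $\partial\Omega\times(0,T)$.
Suppose that $(a_k,\sigma_k)\in\Omega\times(0,T)$ satisfy
$\sigma_k\to T$ and $|u(a_k,\sigma_k)|\to\infty$.
Let $D\subset\R^n$ be an open set containing all the balls $B_r(a_k)$
for some $r>0$. Assume that \eqref{eq:ball} holds with a fixed $\delta$
for all $b\in\partial\Omega\cap D$, and that
\[
	M:=\limsup_{t\to T}\|u(\cdot,t)\|_{L^{q_c}(\Omega\cap D)}<\infty.
\]
Then there is a bounded ancient solution $v\not\equiv0$ with
$\sup_{t<0}\|v(\cdot,t)\|_{L^{q_c}(\R^n)}\leq2M$.
In particular, $M>0$.
\end{proposition}

\begin{proof}
Throughout the proof, $k$ is large.

\emph{Step 1. Choice of points.}
Put $N:=|u|^{(p-1)/2}$, $r_k:=N(a_k,\sigma_k)^{-1/2}\to0$ and
\[
	d_k(x,t):=r_k-|x-a_k|-\sqrt{\sigma_k-t}.
\]
Let $(x_k,t_k)$ maximize $d_kN$ on the compact set
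\[
	\Sigma_k:=\{(x,t);\ x\in\overline\Omega,\ t\leq\sigma_k,\ d_k(x,t)\geq0\}
	\subset(\overline\Omega\cap D)\times[\sigma_k-r_k^2,\sigma_k].
\]
The maximum is positive, so $x_k\in\Omega$. Put $\lambda_k:=1/N(x_k,t_k)$.
Comparison with the value at $(a_k,\sigma_k)$ gives
$d_k(x_k,t_k)\geq\lambda_k/r_k$, and hence $\lambda_k\leq r_k^2\to0$. Define
\[
	v_k(x,t):=\lambda_k^{2\beta}u(x_k+\lambda_kx,\,t_k+\lambda_k^2t),\qquad
	\Omega_k:=\lambda_k^{-1}(\Omega-x_k),\qquad R_k:=\frac1{2r_k}.
\]
If $x\in\overline{\Omega_k}$, $t\leq0$ and $|x|+\sqrt{-t}\leq R_k$, then
\[
	d_k(x_k+\lambda_kx,\,t_k+\lambda_k^2t)
	\geq d_k(x_k,t_k)-\lambda_kR_k\geq\tfrac12d_k(x_k,t_k).
\]
So the point $(x_k+\lambda_kx,t_k+\lambda_k^2t)$ lies in $\Sigma_k$,
and $N\leq2/\lambda_k$ there by maximality.
Consequently $v_k$ is a solution of \eqref{eq:heat} which vanishes on
$\partial\Omega_k$ and satisfies
\begin{equation}\label{eq:vk}
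	|v_k(0,0)|=1,\qquad
	|v_k(x,t)|\leq L:=4^\beta\quad\mbox{ for }|x|+\sqrt{-t}\leq R_k.
\end{equation}

\emph{Step 2. Estimate near the boundary.}
Put $C_0:=2^{n+2}L^p$. We show that
\begin{equation}\label{eq:bdry}
	|v_k(x_0,t_0)|\leq nC_0\dist(x_0,\partial\Omega_k)
	\quad\mbox{ if }x_0\in\Omega_k,\ |x_0|+\sqrt{-t_0}\leq R_k-5.
\end{equation}
By \eqref{eq:vk}, we may assume $d:=\dist(x_0,\partial\Omega_k)<1$.
Since $\delta/\lambda_k\geq1$, \eqref{eq:ball} provides a ball
$B_1(c)$ disjoint from $\Omega_k$ with $|x_0-c|\leq1+d$.
On $(\Omega_k\cap B_2(c))\times(t_0-1,t_0]$, where $|v_k|\leq L$, consider
\[
	\Phi(x,t):=C_0(1-|x-c|^{-n})+L(t_0-t)\geq0.
\]
We have $\Phi_t-\Delta\Phi=2nC_0|x-c|^{-n-2}-L\geq L^p$.
Moreover $\Phi\geq L$ if $|x-c|=2$ or $t=t_0-1$.
The maximum principle gives $|v_k|\leq\Phi$, and so
$|v_k(x_0,t_0)|\leq C_0(1-(1+d)^{-n})\leq nC_0d$.

\emph{Step 3. Passage to the limit.}
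By \eqref{eq:vk} and \eqref{eq:bdry}, along a subsequence
$\ell_k:=\dist(0,\partial\Omega_k)\to\ell\in(0,\infty]$.
If $\ell=\infty$, put $\Omega_\infty:=\R^n$.
If $\ell<\infty$, put $\Omega_\infty:=\{x_n>-\ell\}$ and rotate each $v_k$
so that $(0,\ldots,0,-\ell_k)\in\partial\Omega_k$.
The inner normal at this point is $(0,\ldots,0,1)$, and the two balls
given there by \eqref{eq:ball} have radius $\delta/\lambda_k\to\infty$.
Hence, in both cases, each compact subset of $\Omega_\infty$ lies in
$\Omega_k$ for large $k$. If $\ell<\infty$, we also have
$\dist(x,\partial\Omega_k)\to x_n+\ell$ for $x\in\Omega_\infty$.

By interior estimates, a subsequence of $v_k$ converges in
$C^{2,1}_\loc(\Omega_\infty\times(-\infty,0])$ to a solution $v$ of
\eqref{eq:heat} with $|v|\leq L$ and $|v(0,0)|=1$.
Since $t_k+\lambda_k^2t\to T$ for each $t\leq0$, the scaling invariance
of the norm and Fatou's lemma give
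$\|v(\cdot,t)\|_{L^{q_c}(\Omega_\infty)}\leq M$.
This finishes the proof if $\ell=\infty$.

If $\ell<\infty$, then $|v|\leq nC_0(x_n+\ell)$ by \eqref{eq:bdry}.
So the odd extension of $v$ across $\{x_n=-\ell\}$, again denoted by $v$,
is bounded and continuous, and its $L^{q_c}(\R^n)$ norm is at most $2M$.
For $t_1<0$, the function
\[
	h(t):=e^{(t-t_1)\Delta}v(t_1)+\int_{t_1}^te^{(t-s)\Delta}(|v|^{p-1}v)(s)\,ds,
\]
defined with the heat semigroup of $\R^n$, is also odd.
Thus $h-v$ is a bounded solution of the heat equation in
$\Omega_\infty\times(t_1,0)$ with zero initial and boundary values, and $h=v$.
Therefore $v$ solves \eqref{eq:heat} in the whole space,
classically by parabolic regularity.
\end{proof}

\section{Self-similar profiles}\label{sec:profile}
The goal of this section is the following Liouville theorem for
\begin{equation}\label{eq:profile}
	\Delta U-\frac12y\cdot\nabla U-\beta U+|U|^{p-1}U=0\quad\mbox{ in }\R^n.
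\end{equation}

\begin{proposition}\label{pro:profile}
If $U\in H^1_\loc(\R^n)\cap L^{q_c}(\R^n)$ solves \eqref{eq:profile}
in the sense of distributions, then $U\equiv0$.
\end{proposition}

We first prove regularity and decay, and then a linear uniqueness lemma.

\begin{lemma}\label{lem:decay}
Under the assumptions of Proposition \ref{pro:profile},
$U\in C^2(\R^n)$ and
\begin{equation}\label{eq:decay}
	|y|^{2\beta}\bigl(|U(y)|+|y||\nabla U(y)|\bigr)\to0
	\quad\mbox{ as }|y|\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
We use the Brezis--Kato lemma (\cite{BK79}, \cite[Lemma B.3]{St}):
if $Z\in H^1_\loc(\R^n)$ is a weak solution of $-\Delta Z=aZ$ with
$a\in L^{n/2}_\loc(\R^n)$, then $Z\in L^r_\loc(\R^n)$ for all $r<\infty$.
It applies to $Z:=e^{-|y|^2/8}U$ with
\[
	a:=|U|^{p-1}-\beta+\frac n4-\frac{|y|^2}{16},
\]
because $|U|^{p-1}\in L^{n/2}(\R^n)$.
The elliptic $L^r$ and Schauder estimates then give $U\in C^2(\R^n)$.

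Now $u(x,t):=(1-t)^{-\beta}U(x/\sqrt{1-t})$ is a classical solution of
\eqref{eq:heat} for $t<1$. For $D:=\{|x|>1/4\}$, we have
\begin{equation}\label{eq:tail}
	\int_D|u(x,t)|^{q_c}dx=\int_{4\sqrt{1-t}\,|y|>1}|U(y)|^{q_c}dy\to0
	\quad\mbox{ as }t\to1.
\end{equation}
Hence $u$ is bounded on $\{1/2\leq|x|\leq2\}\times(0,1)$.
Indeed, otherwise Proposition \ref{pro:rescale} would apply with
$\Omega=\R^n$, $T=1$, $r=1/4$ and $M=0$, which is impossible.
By interior estimates, the family $\{u(\cdot,t)\}_{1/2<t<1}$ is
precompact in $C^1(\{3/4\leq|x|\leq3/2\})$.
By \eqref{eq:tail}, it converges to $0$ in this space as $t\to1$.
Evaluating $u$ and $\nabla u$ at $x=y/|y|$ and $t=1-|y|^{-2}$,
we obtain \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $U\in C^2(\R^n)$ satisfy \eqref{eq:decay} and
\[
	\Delta U-\frac12y\cdot\nabla U-\beta U+VU=0\quad\mbox{ in }\R^n,
	\qquad |V(y)|\leq\frac{K}{1+|y|^2},
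\]
for some constant $K$. Then $U\equiv0$.
\end{lemma}

\begin{proof}
Write $y=r\theta$ with $r=e^\tau$ and $\theta\in S$.
A prime denotes $\partial_\tau=r\partial_r$.
With $W:=r^2V$, the equation reads
\[
	U''+\Bigl(n-2-\frac{r^2}2\Bigr)U'+\Delta_SU-\beta r^2U+WU=0.
\]
Fix $m:=\max\{n,3K\}$ and define
\[
	z:=\frac{8m}{8m+r^2}\in(0,1),\qquad
	g:=r^{2\beta}(1-z)^{m/2},\qquad \psi:=gU.
\]
Then $z'=-2z(1-z)$, $r^2z=8m(1-z)$ and $\mu:=g'/g=2\beta+mz$.
Substituting $gU'=\psi'-\mu\psi$ and
$gU''=\psi''-2\mu\psi'+(\mu^2-\mu')\psi$, we find
\begin{equation}\label{eq:psi}
	\psi''+\Delta_S\psi+Q\psi=A\psi'-W\psi,
\end{equation}
where $A:=2\mu+r^2/2-(n-2)$ and
\[
\begin{aligned}
	Q&:=\mu^2-(n-2)\mu-\mu'+\frac{r^2}2(\mu-2\beta)\\
	&\phantom{:}=\mu^2-(n-2)\mu+2mz(1-z)+4m^2(1-z).
\end{aligned}
\]
In particular, $Q$ is a polynomial in $z$, and so it is bounded.

We claim that
\begin{equation}\label{eq:AQ}
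	A>0,\qquad Q'>0,\qquad AQ'\geq2W^2.
\end{equation}
Since $m\geq n\geq3$ and $4\beta<n-2$, we have
\[
\begin{aligned}
	zA&\geq2mz^2+4m(1-z)-n=2m\bigl(1+(1-z)^2\bigr)-n\geq m,\\
	\frac{dQ}{dz}&=m\bigl(4\beta-(n-2)+2mz+2-4z-4m\bigr)\leq m(2-2m)\leq-m^2.
\end{aligned}
\]
Thus $A\geq m/z$ and $Q'\geq2m^2z(1-z)$. Using $m\geq3K$, we obtain
\[
	AQ'\geq2m^3(1-z)=\frac{2m^3r^2}{8m+r^2}
	\geq\frac{m^2}4\cdot\frac{r^2}{1+r^2}
	\geq2\Bigl(\frac{Kr^2}{1+r^2}\Bigr)^2\geq2W^2,
\]
which proves the claim.

Now consider
\[
	F(\tau):=\int_S\bigl((\psi')^2-|\nabla_S\psi|^2+Q\psi^2\bigr)d\theta.
\]
We integrate by parts on $S$ and use \eqref{eq:psi}.
By $2|W\psi\psi'|\leq A(\psi')^2+W^2\psi^2/A$ and \eqref{eq:AQ},
\begin{equation}\label{eq:F}
	F'=\int_S\bigl(2A(\psi')^2-2W\psi\psi'+Q'\psi^2\bigr)d\theta
	\geq\frac{Q'}2\int_S\psi^2d\theta\geq0.
\end{equation}
On the other hand, since $g\leq r^{2\beta}$ and $\mu$ is bounded,
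\[
	|\psi|+|\psi'|+|\nabla_S\psi|\leq Cr^{2\beta}(|U|+r|\nabla U|).
\]
The right-hand side tends to $0$ uniformly in $\theta$ as $r\to0$,
because $U\in C^1(\R^n)$, and as $r\to\infty$, by \eqref{eq:decay}.
Hence $F(\tau)\to0$ as $\tau\to\pm\infty$.
Being nondecreasing, $F$ vanishes identically, and
\eqref{eq:F} yields $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:profile}]
By Lemma \ref{lem:decay} and $2\beta(p-1)=2$, the function
$(1+|y|^2)|U|^{p-1}$ is bounded.
So Lemma \ref{lem:linear} applies with $V=|U|^{p-1}$.
\end{proof}

\section{Ancient solutions}\label{sec:ancient}
In this section we pass from profiles to ancient solutions.

\begin{theorem}\label{th:ancient}
Let $n\geq3$ and $p>p_S$. If $v$ is a bounded ancient solution with
$M:=\sup_{t<0}\|v(\cdot,t)\|_{L^{q_c}(\R^n)}<\infty$, then $v\equiv0$.
\end{theorem}

\begin{proof}
For $y\in\R^n$ and $s\in\R$, put
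$w(y,s):=e^{-\beta s}v(e^{-s/2}y,-e^{-s})$ and $\rho(y):=e^{-|y|^2/4}$.
Then $\|w(\cdot,s)\|_{L^{q_c}(\R^n)}\leq M$ and
\begin{equation}\label{eq:w}
	w_s=\Delta w-\frac12y\cdot\nabla w-\beta w+|w|^{p-1}w,
\end{equation}
where $\Delta w-\frac12y\cdot\nabla w=\rho^{-1}\nabla\cdot(\rho\nabla w)$.
Integrals with no indicated domain are taken over $\R^n$ with respect to $y$.
The Giga--Kohn energy is
\[
	E(s):=\int\Bigl(\frac{|\nabla w|^2}2+\frac{\beta w^2}2
	-\frac{|w|^{p+1}}{p+1}\Bigr)\rho.
\]
By interior estimates, $\nabla v$, $\nabla^2v$, $v_t$ and $\nabla v_t$ are bounded.
We may therefore multiply \eqref{eq:w} by $w_s\rho$ and by $w\rho$
and integrate by parts. This gives the identities of \cite{GK85}:
\begin{gather}
	\frac{dE}{ds}=-\int w_s^2\rho,\label{eq:E1}\\
	2E=\frac{p-1}{p+1}\int|w|^{p+1}\rho-\int ww_s\rho.\label{eq:E2}
\end{gather}

\emph{Step 1. The total dissipation is finite.}
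By the H\"older inequality and $q_c>p+1$,
\begin{equation}\label{eq:holder}
	\int(w^2+|w|^{p+1})\rho\leq C\quad\mbox{ for all }s\in\R.
\end{equation}
Since $E$ is nonincreasing, integrating \eqref{eq:E2} over $(s-1,s)$ gives
\[
	2E(s)\leq\int_{s-1}^s\!\int|w|^{p+1}\rho\,d\sigma
	+\frac12\int w(\cdot,s-1)^2\rho\leq C.
\]
As $v$ and $\nabla v$ are bounded, we have $|w|+|\nabla w|\leq Ce^{-\beta s}$
for $s\geq0$. So $E(s)\to0$ as $s\to\infty$, and \eqref{eq:E1} shows that
\begin{equation}\label{eq:diss}
	E(s)=\int_s^\infty\!\int w_s(\cdot,\sigma)^2\rho\,d\sigma\leq C
	\quad\mbox{ for all }s\in\R.
\end{equation}

\emph{Step 2. The total dissipation is zero.}
By \eqref{eq:diss}, there are $s_k\to-\infty$ such that
$\int w_s(\cdot,s_k)^2\rho\to0$. Put $w_k:=w(\cdot,s_k)$.
By \eqref{eq:holder} and \eqref{eq:diss}, $\int|\nabla w_k|^2\rho$ is bounded.
Hence a subsequence of $w_k$ converges to some $U$ weakly in
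$L^{q_c}(\R^n)$ and in $H^1_\loc(\R^n)$, and strongly in $L^2_\loc(\R^n)$
by the Rellich theorem.
Since $2<p+1<q_c$, interpolation gives the strong convergence
in $L^{p+1}_\loc(\R^n)$.
Letting $k\to\infty$ in \eqref{eq:w} at $s=s_k$, we see that $U$ solves
\eqref{eq:profile} in the sense of distributions.
By Proposition \ref{pro:profile}, $U\equiv0$.

Thus $w_k\to0$ in $L^{p+1}_\loc(\R^n)$. Moreover,
\[
	\int_{|y|>R}|w_k|^{p+1}\rho\,dy
	\leq M^{p+1}\Bigl(\int_{|y|>R}\rho^{\frac{q_c}{q_c-p-1}}dy\Bigr)^{1-\frac{p+1}{q_c}},
\]
which tends to $0$ as $R\to\infty$ uniformly in $k$.
Therefore $\int|w_k|^{p+1}\rho\to0$.
The last term of \eqref{eq:E2} at $s=s_k$ also tends to $0$,
by \eqref{eq:holder} and the choice of $s_k$. Hence $E(s_k)\to0$,
and \eqref{eq:diss} gives $w_s\equiv0$.
Since $w\to0$ as $s\to\infty$, we conclude that $w\equiv0$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}
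It remains to combine Proposition \ref{pro:rescale} and Theorem \ref{th:ancient}.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Remark \ref{rem:def}, there are $(a_k,\sigma_k)\in\Omega\times(0,T)$
with $\sigma_k\to T$ and $|u(a_k,\sigma_k)|\to\infty$.
Suppose that the limit superior in the theorem is finite.
Then Proposition \ref{pro:rescale} with $D=\R^n$ yields
a bounded ancient solution $v\not\equiv0$ with
$\sup_{t<0}\|v(\cdot,t)\|_{L^{q_c}(\R^n)}<\infty$.
This contradicts Theorem \ref{th:ancient}.
\end{proof}

The same argument gives the localized statement \cite[Theorem 5.1]{MT}.
We call $a\in\overline\Omega$ a blow-up point if
$|u(a_k,\sigma_k)|\to\infty$ for some sequence $(a_k,\sigma_k)\to(a,T)$.

\begin{theorem}\label{th:local}
Let $u$ be as in Theorem \ref{th:main}, where the regularity of
$\partial\Omega$ need not be uniform.
For each blow-up point $a\in\overline\Omega$ and each $r>0$,
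\[
	\limsup_{t\to T}\|u(\cdot,t)\|_{L^{q_c}(\Omega\cap B_r(a))}=\infty.
\]
\end{theorem}

\begin{proof}
Take $D=B_r(a)$, which contains $B_{r/2}(a_k)$ for large $k$.
Since $\partial\Omega\cap\overline D$ is compact,
\eqref{eq:ball} holds there with a fixed $\delta$.
If the limit superior were finite,
Proposition \ref{pro:rescale} would again contradict Theorem \ref{th:ancient}.
\end{proof}

\end{document}
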